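\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathcal{P}_{\rm exp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Fm}{\mathcal{F}_{\rm max}}
\newcommand{\Gf}{\Gamma_{\rm fin}}

\title[Poisson clocks and an infinite logistic population]
{Poisson clocks and the evolution of an infinite population with
logistic-type interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Point entities immigrate into $\R^d$ and leave it, either spontaneously or
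through pairwise competition. Kozitsky and R\"ockner proved that the
Fokker-Planck equation of this infinite population has exactly one solution
for each sub-Poissonian initial state, and that the associated restricted
martingale problem is well-posed and defines a Markov process with cadlag
paths. We give a short proof of both theorems under the original assumptions.
The process is built from Poisson clocks attached to pairs of entities, and one
first-moment estimate shows that its finite-volume versions stabilize.
Uniqueness comes from iterating one integral inequality for correlation
functions. No semigroup theory, moment problem or tightness criterion is
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Verhulst's logistic equation, a quadratic loss term keeps a population
bounded. At the level of individuals, this term says that each entity can be
removed by any other, at a rate depending on their positions. If the habitat is
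$X=\R^d$ and newcomers arrive from outside, one is led to the Kolmogorov
operator $L=L^++L^-$, where
\begin{equation}\label{L}
\begin{aligned}
L^+F(\gamma)&=\int_X b(x)\nabla_xF(\gamma)\,dx, &
\nabla_xF(\gamma)&=F(\gamma\cup x)-F(\gamma),\\
L^-F(\gamma)&=-\sum_{x\in\gamma}D(x,\gamma)\nabla_xF(\gamma\setminus x),\quad &
D(x,\gamma)&=m(x)+\sum_{y\in\gamma\setminus x}a(x-y).
\end{aligned}
\end{equation}
Here $\gamma$ is a locally finite configuration in $X$, and $b$, $m$, $a$ are
the immigration rate, the intrinsic mortality and the competition kernel. The
law $\mu_t$ of the population should obey the Fokker-Planck equation
\begin{equation}\label{FPE}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_u(LF)\,du,\qquad \mu(F):=\int F\,d\mu .
\end{equation}
The difficulty is that infinitely many events may occur in every time interval,
and that $D$ is unbounded.

Kondratiev and Kozitsky \cite{KK} constructed an evolution of sub-Poissonian
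states for this model. Building on it, Kozitsky and R\"ockner \cite{KR} proved
that \eqref{FPE} and the corresponding restricted martingale problem are
well-posed. In these works one solves the equations for correlation functions
in a scale of Banach spaces, and then has to show that the solution comes from
a probability measure. The process is obtained afterwards, from auxiliary
stochastic semigroups and a Chentsov-type tightness estimate.

Our aim is to prove the two theorems of \cite{KR} by elementary means. We
construct the paths first. The population is a part of the explicit
configuration of all entities that have arrived so far, so only the departure
times have to be determined. Once this is done, positivity of the states is
automatic, and both the regularity of the paths and the martingale property
follow by dominated convergence.

Section 2 fixes the notation. Section 3 states the theorems and explains where
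the ingredients of the proof come from. Section 4 deals with uniqueness,
Section 5 with existence, and Section 6 with the Markov property. The Appendix
concerns the choice of test functions in the martingale problem and is not
needed for the standard choice.

\section{Preliminaries}

For a function $f$ on $X$, we write $\langle f\rangle=\int_Xf\,dx$ and
$\|f\|=\sup|f|$. By $C_{\rm b}^+(X)$ and $C_{\rm cs}^+(X)$ we denote the sets of
nonnegative continuous functions that are bounded and compactly supported,
respectively. As usual, $0\cdot\infty=0$.

\subsection{Configuration spaces}

Let $\Gamma$ be the space of locally finite counting measures on $X$ with the
vague topology, and $\Gf$ the subset of finite ones. We write
$\gamma\cup x=\gamma+\delta_x$, $\gamma\setminus x=\gamma-\delta_x$,
$\gamma(f)=\sum_{x\in\gamma}f(x)$ and $|\eta|=\eta(X)$. In sums over points or
sub-configurations, the copies of a multiple point count as distinct.

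A function $G$ on $\Gf$ is the same as a sequence of symmetric functions
$G^{(n)}$ on $X^n$, $n\ge0$. The Lebesgue-Poisson measure $\lambda$ and the
$K$-map are given by
\[
\int G\,d\lambda=\sum_{n\ge0}\frac1{n!}\int_{X^n}G^{(n)}dx_1\cdots dx_n,\qquad
KG(\gamma)=\sum_{\eta\Subset\gamma}G(\eta),
\]
where $\eta\Subset\gamma$ runs over the finite sub-configurations. The
definition of $\lambda$ gives
\begin{equation}\label{Mecke}
\int\sum_{x\in\eta}H(x,\eta\setminus x)\,\lambda(d\eta)
=\int\!\!\int_XH(x,\eta)\,dx\,\lambda(d\eta),\qquad H\ge0 .
\end{equation}
Let $\mathcal G$ consist of the Borel functions $G:\Gf\to\R$ such that
\[
|G|_\alpha:=\int e^{\alpha|\eta|}|G(\eta)|\,\lambda(d\eta)<\infty
\qquad\text{for all }\alpha\in\R .
\]

\subsection{Sub-Poissonian measures}

For a finite multiset $\vartheta=\{\theta_1,\dots,\theta_n\}$ in
$C^+_{\rm cs}(X)$, put
\[
F^\vartheta(\gamma)=\sum_{x_1,\dots,x_n\in\gamma\ {\rm distinct}}
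\theta_1(x_1)\cdots\theta_n(x_n).
\]
A probability measure $\mu$ on $\Gamma$ is \emph{sub-Poissonian}, written
$\mu\in\Pe$, if there is $\varkappa$ such that
$\mu(F^\vartheta)\le\varkappa^n\langle\theta_1\rangle\cdots\langle\theta_n\rangle$
for all $n$ and $\vartheta$. The least such $\varkappa$ is its \emph{type}
$\varkappa_\mu$. Equivalently, the factorial moment measures of $\mu$ have
densities $k^{(n)}_\mu\le\varkappa_\mu^n$, the correlation functions. Thus
\begin{equation}\label{corr}
\mu(KG)=\int Gk_\mu\,d\lambda,\qquad 0\le k_\mu(\eta)\le\varkappa_\mu^{|\eta|},
\end{equation}
for $G\ge0$ and for $G\in\mathcal G$. In the latter case, the series $KG$
converges absolutely $\mu$-a.e. A probability measure bounded by a multiple of
$\mu\in\Pe$ is again in $\Pe$. By the binomial formula, the sum of independent
sub-Poissonian configurations of types $\varkappa$ and $\varkappa'$ has type at
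most $\varkappa+\varkappa'$.

Let $\pi_\varrho$ be the Poisson measure with intensity $\varrho(x)dx$. Let
$\mu^q$ be the thinning of $\mu$ in which each point $x$ is kept, independently,
with probability $q(x)$. For a single $\theta\in C^+_{\rm cs}(X)$, we put
$F^\theta(\gamma)=\prod_{x\in\gamma}(1+\theta(x))$. Then
\begin{equation}\label{gen}
\pi_\varrho(F^\theta)=e^{\langle\varrho\theta\rangle},\qquad
\mu^q(F^\theta)=\mu(F^{q\theta}).
\end{equation}

\subsection{Tempered configurations and paths}

Set $\psi(x)=(1+|x|^{d+1})^{-1}$ and
$\Gamma_*=\{\gamma\in\Gamma:\gamma(\psi)<\infty\}$. Since $\psi$ is integrable,
every $\mu\in\Pe$ is carried by $\Gamma_*$. We equip $\Gamma_*$ with the metric
\[
\rho(\gamma,\gamma')=\min\Big\{1,\ \sup_g|\gamma(g\psi)-\gamma'(g\psi)|\Big\},
\]
where $g$ runs over the functions with $\|g\|+{\rm Lip}(g)\le1$. This is a
Polish space, and its Borel sets are the Borel subsets of $\Gamma$ contained in
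it \cite[Sect. 2]{KR0}. For $A_i,A_i'\in\{0,1\}$, clearly
\begin{equation}\label{rho}
\rho\Big(\sum_iA_i\delta_{x_i},\sum_iA'_i\delta_{x_i}\Big)
\le\sum_i\psi(x_i)|A_i-A_i'| .
\end{equation}
By $\mathfrak D_s$ we denote the space of cadlag paths
$[s,\infty)\ni t\mapsto\gamma_t\in\Gamma_*$, with the $\sigma$-field generated by
the evaluations and the filtration
$\mathfrak F_{s,t}=\bigcap_{\epsilon>0}\sigma(\gamma_u:s\le u\le t+\epsilon)$.

\section{The Results}

The assumption, the definitions and the two theorems below are those of
\cite[Sect. 3]{KR}.

\begin{assumption}\label{ass}
The functions $a$, $b$, $m$ are nonnegative and continuous, $a(0)>0$, and
$a/\psi$, $b$, $m$ are bounded. In particular, $\|a\|$ and $\langle a\rangle$
are finite.
\end{assumption}

\subsection{The Fokker-Planck equation}

Let $\Theta$ be the set of $\theta\in C^+_{\rm cs}(X)$ with $\theta\le1$ and
$\langle\theta\rangle\le\langle\psi\rangle$. The domain $\F$ consists of the
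functions
\[
\gamma\mapsto\prod_{i=1}^n\frac{\gamma(\theta_i)}{1+\tau\gamma(\theta_i)},
\qquad n\ge0,\quad\theta_i\in\Theta,\quad\tau\in(0,1/2].
\]
We also put $\Fm=\{KG:G\in\mathcal G\}$.

\begin{definition}\label{FPdf}
A family $(\mu_t)_{t\ge0}$ of probability measures solves the Fokker-Planck
equation for $(L,\mathcal D,\mu_0)$ if the following holds for every
$F\in\mathcal D$. The function $LF$ is $\mu_t$-integrable for almost all $t$,
the map $t\mapsto\mu_t(LF)$ is measurable and locally integrable on
$[0,\infty)$, and \eqref{FPE} is satisfied for all $t\ge0$.
\end{definition}

\begin{theorem}\label{1tm}
Under Assumption \ref{ass}, for each $\mu_0\in\Pe$ the Fokker-Planck equation
for $(L,\F,\mu_0)$ has exactly one solution. It satisfies $\mu_t\in\Pe$ for all
$t\ge0$, and:
\begin{itemize}
\item[(a)] with $q_t=e^{-tm}$ and $\varrho_t=b\int_0^tq_u\,du$,
\[
\mu_t(F^\theta)\le\pi_{\varrho_t}(F^\theta)\,\mu_0^{q_t}(F^\theta),
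\qquad\theta\in C^+_{\rm cs}(X);
\]
\item[(b)] $\sup_{t\ge0}\mu_t(N_\Lambda^n)<\infty$ for all $n\in\N$ and compact
$\Lambda\subset X$, where $N_\Lambda(\gamma)=\gamma(\Lambda)$;
\item[(c)] $\F\subset\Fm$, and $(\mu_t)$ solves the Fokker-Planck equation for
$(L,\Fm,\mu_0)$.
\end{itemize}
\end{theorem}

\subsection{The Markov process}

Fix a countable set $\mathcal V\subset C^+_{\rm b}(X)$, closed under addition
and containing $v\equiv1$, such that
\[
\Ft=\{\widetilde F_v:v\in\mathcal V\},\qquad
\widetilde F_v(\gamma)=e^{-\gamma(v\psi)},
\]
generates the Borel $\sigma$-field of $\Gamma_*$. When Definition \ref{FPdf} is
used with $\mathcal D=\Ft$, the measures are understood to live on $\Gamma_*$.
In \cite{KR}, the set $\mathcal V$ is taken from \cite[Sect. 3.2]{Dawson}. That
set is convergence determining on $X$, see also \cite[Sect. 2]{KR0}, and hence
\begin{equation}\label{det}
\text{two finite measures on $X$ that agree on $\mathcal V$ are equal.}
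\end{equation}
We assume \eqref{det} in Sections 4--6, where it is used once. The Appendix
shows that Theorem \ref{2tm} holds without it.

\begin{definition}\label{MPdf}
A family $\{P_{s,\mu}:s\ge0,\ \mu\in\Pe\}$, where $P_{s,\mu}$ is a probability
measure on $\mathfrak D_s$, solves the restricted martingale problem if, under
each $P_{s,\mu}$: (a) $\gamma_s$ has law $\mu$; (b) the laws of all $\gamma_t$
are in $\Pe$; (c) their types are bounded on bounded time intervals; (d) for
$F\in\Ft$, $s<t_1<t_2$ and bounded $\mathfrak F_{s,t_1}$-measurable $\mathsf J$,
\begin{equation}\label{MP}
P_{s,\mu}\Big(\mathsf J\Big[F(\gamma_{t_2})-F(\gamma_{t_1})
-\int_{t_1}^{t_2}LF(\gamma_u)\,du\Big]\Big)=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{2tm}
Under Assumption \ref{ass}, the restricted martingale problem has exactly one
solution. Under each $P_{s,\mu}$, the process $(\gamma_t)_{t\ge s}$ is Markov
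with respect to $(\mathfrak F_{s,t})_{t\ge s}$.
\end{theorem}

\subsection{The scheme of the proof and comments}

\subsubsection{Uniqueness}
Lemma \ref{aplm} shows that every solution is sub-Poissonian. Its idea, to remove
the truncation monotonically and then discard $L^-$, is that of
\cite[Sect. 4]{KR}. We arrange it to cover $\F$ and $\Ft$ at once, as neither
domain contains the other. Lemma \ref{unlm} compares the correlation functions
of two solutions by the iteration behind Ovsyannikov's method \cite{Ovs}. As in
\cite{KK}, the quadratic term is absorbed into an integrating factor. The
passage from marginals to path laws is the conditioning argument of Stroock and
Varadhan, cf. \cite[Theorem 4.4.2]{EK}.

\subsubsection{Existence}
The main saving is here. Lemmas \ref{stlm} and \ref{mglm} replace the existence
theorem of \cite{KK}, as well as the semigroups, the tightness estimates and the
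convergence proof of \cite[Sects. 6, 7]{KR}. Claims (a) and (b) of Theorem
\ref{1tm}, which \cite{KR} derives from \cite{KK}, then take a few lines each.
The inclusion $\F\subset\Fm$ follows from the classical inversion formula for
$K$, see \cite{Kuna}.

\subsubsection{Connection to earlier work}
Constructions by Poisson clocks go back to Harris \cite{Harris}. For spatial
birth-and-death processes with interaction in the birth rate, see Garcia and
Kurtz \cite{GK}. The closest precedent for Section 5 is the work of Baccelli,
Mathieu and Norros \cite{BMN} on the stationary regime of \eqref{L} with
constant $b$, $m=0$ and radial $a$. They attach clocks to pairs of entities and
trace disagreements backwards in time, and we use both devices. They exclude
infinite backward chains by percolation on short time intervals, for
homogeneous Poisson initial states and their thinnings. We count the chains
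instead, which requires only \eqref{corr} and works on any bounded time
interval. Factorial moments are used in a similar way by Daley and Last
\cite{DL} to rule out descending chains in point processes.

\section{Properties of Possible Solutions}

\subsection{The domains}

\begin{lemma}\label{domlm}
$\F\cup\Ft\subset\Fm$. Moreover, each $\mu\in\Pe$ is determined by $k_\mu$.
\end{lemma}

\begin{proof}
Let $F$ be bounded, measurable, and depend only on the restriction of $\gamma$
to a compact $\Lambda$. Every $F\in\F$ is of this kind. Put
$G(\eta)=\sum_{\zeta\subset\eta}(-1)^{|\eta\setminus\zeta|}F(\zeta)$. If $\eta$
has a point outside $\Lambda$, the terms cancel in pairs and $G(\eta)=0$. By
inclusion-exclusion, $KG=F$. Since $|G(\eta)|\le2^{|\eta|}\sup|F|$, we get
$|G|_\alpha\le\exp(2e^\alpha|\Lambda|)\sup|F|$, so $F\in\Fm$. Such functions
determine a probability measure on $\Gamma$, so \eqref{corr} yields the second
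claim.

On $\Gamma_*$ we have $\widetilde F_v=KG$ with
$G(\eta)=\prod_{x\in\eta}(e^{-v(x)\psi(x)}-1)$, and
$|G|_\alpha\le\exp(e^\alpha\langle v\psi\rangle)$.
\end{proof}

To describe $L$ on $\Fm$, put $E(\eta)=\sum_{x\in\eta}D(x,\eta)\ge0$ and
\begin{gather*}
BG(\eta)=\int_Xb(x)G(\eta\cup x)\,dx,\qquad
CG(\eta)=\sum_{y\in\eta}\sum_{x\in\eta\setminus y}a(x-y)G(\eta\setminus y),\\
\widehat LG=BG-EG-CG,\qquad G^\sharp=|G|+B|G|+E|G|+C|G|,\\
Rk(\eta)=\sum_{x\in\eta}b(x)k(\eta\setminus x)
-\sum_{x\in\eta}\int_Xa(x-y)k(\eta\cup y)\,dy .
\end{gather*}
Let $|L|F$ denote the expression $L^+F-L^-F$ with $\nabla_xF$ replaced by
$|\nabla_xF|$.

\begin{lemma}\label{Klm}
Let $G\in\mathcal G$ and $F=KG$. Then $|G^\sharp|_\alpha<\infty$ for all
$\alpha$. Wherever $KG^\sharp$ is finite,
\begin{equation}\label{LK}
LF=K\widehat LG,\qquad |F|+|L|F\le KG^\sharp .
\end{equation}
If $\mu\in\Pe$ and $\varkappa_\mu\le e^\alpha$, then
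\begin{equation}\label{dual}
\mu(|LF|)\le\mu(KG^\sharp)\le|G^\sharp|_\alpha,\qquad
\mu(LF)=\int G\,(Rk_\mu-Ek_\mu)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla_xF(\gamma)=\sum_{\eta\Subset\gamma}G(\eta\cup x)$, we have
$L^+F=KBG$ and
\begin{align*}
-L^-F(\gamma)&=\sum_{\eta\Subset\gamma}G(\eta)\sum_{x\in\eta}D(x,\gamma)\\
&=\sum_{\eta\Subset\gamma}G(\eta)\Big(E(\eta)
+\sum_{y\in\gamma\setminus\eta}\sum_{x\in\eta}a(x-y)\Big)=K(EG+CG)(\gamma).
\end{align*}
The same computation with $|G|$ justifies the rearrangements and gives the
inequality in \eqref{LK}. By \eqref{Mecke},
\[
|G^\sharp|_\alpha\le\int e^{\alpha|\eta|}|G(\eta)|
\Big(1+\big(\|b\|e^{-\alpha}+\|m\|+\langle a\rangle e^\alpha\big)|\eta|
+\|a\||\eta|^2\Big)\lambda(d\eta),
\]
which is at most a constant times $|G|_{\alpha+1}$. Now \eqref{dual} follows
from \eqref{corr}, since \eqref{Mecke} gives
$\int(BG-CG)k_\mu\,d\lambda=\int G\,Rk_\mu\,d\lambda$.
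\end{proof}

\subsection{Locating the solutions}

\begin{lemma}\label{aplm}
Let $\mathcal D$ be $\F$ or $\Ft$, and let $\mu_0\in\Pe$. Every solution of the
Fokker-Planck equation for $(L,\mathcal D,\mu_0)$ satisfies \eqref{FPE} with all
$F^\vartheta$ and lies in $\Pe$, with
$\varkappa_{\mu_t}\le\varkappa_{\mu_0}+\|b\|t$.
\end{lemma}

\begin{proof}
The map $t\mapsto\mu_t(F)$ is continuous for $F\in\mathcal D$, and $\mathcal D$
contains a multiplicative class that generates the Borel $\sigma$-field. By the
monotone class theorem, $t\mapsto\mu_t(H)$ is Borel for every Borel $H\ge0$.

\emph{Step 1: monomials.} Let $\Psi(\gamma)=\prod_{i=1}^n\gamma(\theta_i)$ and
$\Psi_j(\gamma)=\prod_{i=1}^nf_j(\gamma(\theta_i))$, $j\ge2$, where
\begin{align*}
&\theta_i\in\Theta, && f_j(y)=\frac{y}{1+y/j}, &&\text{if }\mathcal D=\F;\\
&\theta_i=v_i\psi,\ v_i\in\mathcal V, &&
f_j(y)=\sum_{l=1}^j\frac{(1-e^{-y})^l}{l}, &&\text{if }\mathcal D=\Ft .
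\end{align*}
Then $\Psi_j$ lies in the linear span of $\mathcal D\cup\{1\}$, so it satisfies
\eqref{FPE}. Also, $L^+\Psi_j$ is bounded. We have $f_j(0)=0$, and $f_j'(y)$
equals $(1+y/j)^{-2}$ or $1-(1-e^{-y})^j$. In both cases $0\le f_j'\uparrow1$ as
$j\to\infty$. From
\[
\nabla_x\Psi_j(\gamma)=\sum_{\varnothing\ne S\subset\{1,\dots,n\}}\
\prod_{i\in S}\int_0^{\theta_i(x)}f_j'(\gamma(\theta_i)+y)\,dy\
\prod_{i\notin S}f_j(\gamma(\theta_i))
\]
we see that $0\le\nabla_x\Psi_j\uparrow\nabla_x\Psi$. Likewise
$0\le\Psi_j\uparrow\Psi$. Monotone convergence gives
\begin{equation}\label{bal}
\mu_t(\Psi)+\int_0^t\mu_u(-L^-\Psi)\,du=\mu_0(\Psi)+\int_0^t\mu_u(L^+\Psi)\,du,
\end{equation}
with all four terms in $[0,\infty]$. Here $\mu_0(\Psi)<\infty$, because
\eqref{corr} gives
$\int e^{\gamma(\theta)}\mu_0(d\gamma)\le
\exp(\varkappa_{\mu_0}\langle e^\theta-1\rangle)$ for $\theta=\sum_i\theta_i$.
Further, $L^+\Psi$ is a linear combination of monomials of the same kind and of
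lower degree. By induction on $n$, all terms in \eqref{bal} are finite and
locally bounded in $t$.

This conclusion extends to arbitrary $\theta_i\in C^+_{\rm cs}(X)$. For
$\mathcal D=\F$, multiply the $\theta_i$ by constants. For $\mathcal D=\Ft$,
regard either side of \eqref{bal} as a function of one $v_i$, the others being
fixed in $C^+_{\rm b}(X)$. It is the integral of $v_i$ against a positive measure
on $X$, which is finite by comparison with the case $v_1=\dots=v_n=1$. So
\eqref{det} extends \eqref{bal} to all $v_i\in C^+_{\rm b}(X)$, one index at a
time, and we may take $v_i=\theta_i/\psi$.

\emph{Step 2: factorial moments.} We have
$F^{\vartheta\cup\{\theta\}}(\gamma)=\gamma(\theta)F^\vartheta(\gamma)
-\sum_iF^{\vartheta_i}(\gamma)$, where $\vartheta_i$ is $\vartheta$ with
$\theta_i$ replaced by $\theta\theta_i$. Hence each $F^\vartheta$ is a linear
combination of monomials, and it satisfies \eqref{FPE} by Step 1. As
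$\nabla_xF^\vartheta=\sum_i\theta_i(x)F^{\vartheta\setminus\theta_i}\ge0$, we
have $L^-F^\vartheta\le0$, and so
\[
\mu_t(F^\vartheta)\le\mu_0(F^\vartheta)+\|b\|\sum_{i=1}^n\langle\theta_i\rangle
\int_0^t\mu_u(F^{\vartheta\setminus\theta_i})\,du .
\]
Induction on $n$ yields
$\mu_t(F^\vartheta)\le(\varkappa_{\mu_0}+\|b\|t)^n\prod_i\langle\theta_i\rangle$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unlm}
In the setting of Lemma \ref{aplm}, there is at most one solution.
\end{lemma}

\begin{proof}
Let $\mu_t$ and $\mu_t'$ be solutions. Fix $T>0$ and
$\varkappa>\varkappa_{\mu_0}+\|b\|T$, and consider $t\le T$. Define the
correlation functions pointwise, as upper limits of their averages over cubes of
side $1/j$ centered at the given point. They are then jointly measurable in
$(t,\eta)$, and $w_t=k_{\mu_t}-k_{\mu'_t}$ satisfies
$|w_t(\eta)|\le\varkappa^{|\eta|}$.

By Lemma \ref{aplm} and \eqref{dual}, the $n$-th components of the two sides of
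\begin{equation}\label{hier}
w_t=\int_0^t(Rw_u-Ew_u)\,du
\end{equation}
have equal integrals against every $\theta_1\otimes\dots\otimes\theta_n$ with
$\theta_i\in C^+_{\rm cs}(X)$. These components are bounded, so \eqref{hier}
holds $\lambda$-a.e. for each $t$. By Fubini's theorem, for almost every $\eta$
its right-hand side $y(t)$ solves the scalar equation $y'=Rw_t(\eta)-E(\eta)y$
for almost all $t$, with $y(0)=0$. Therefore, for each $t$,
\[
w_t=\int_0^te^{-(t-u)E}Rw_u\,du,\qquad\text{and hence}\qquad
|w_t|\le\int_0^t|Rw_u|\,du\quad\lambda\text{-a.e.}
\]
Put $c=\|b\|/\varkappa+\langle a\rangle\varkappa$. We claim that
\begin{equation}\label{iter}
\|w_t^{(n)}\|_{L^\infty}\le\varkappa^n\binom{n+l}{l}(ct)^l,\qquad n,l\ge0 .
\end{equation}
This is true for $l=0$. If it is true for some $l$ and all $n$, then
\[
\|(Rw_u)^{(n)}\|_{L^\infty}\le n\|b\|\|w_u^{(n-1)}\|_{L^\infty}
+n\langle a\rangle\|w_u^{(n+1)}\|_{L^\infty}
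\le cn\varkappa^n\binom{n+l+1}{l}(cu)^l .
\]
Since $\frac n{l+1}\binom{n+l+1}{l}\le\binom{n+l+1}{l+1}$, integration gives
\eqref{iter} for $l+1$.

For fixed $n$, the binomial coefficient in \eqref{iter} is a polynomial in $l$.
Letting $l\to\infty$, we get $w_t=0$ for $t\le1/(2c)$. We can now restart
\eqref{hier} at time $1/(2c)$ with the same $c$, and finitely many such steps
cover $[0,T]$. By Lemma \ref{domlm}, $\mu_t=\mu_t'$.
\end{proof}

\section{Solving the Fokker-Planck Equation}

\subsection{The auxiliary models}

Take $\gamma_0$ with law $\mu_0\in\Pe$, and an independent Poisson process on
$X\times(0,\infty)$ with intensity $b(x)\,dx\,ds$. Label the points of both by a
countable set $I$. Entity $i\in I$ has a position $x_i$ and an arrival time
$s_i$, with $s_i=0$ for the points of $\gamma_0$. Put
\[
I_T=\{i:s_i\le T\},\qquad\xi_T=\sum_{i\in I_T}\delta_{x_i}.
\]
The configuration $\xi_T$ is sub-Poissonian, of type at most
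$\varkappa_T:=\varkappa_{\mu_0}+\|b\|T$. In particular, $\xi_T\in\Gamma_*$ a.s.
Given these data, attach to the ordered pairs $(i,j)\in I^2$ independent Poisson
processes on $(0,\infty)$, called \emph{clocks}. Clock $(i,j)$ rings at rate
$a(x_i-x_j)$ if $j\ne i$, and at rate $m(x_i)$ if $j=i$.

In model $r\in\N$, only the entities with $|x_i|\le r$ take part. They obey the
following rule.
\begin{quote}
Entity $i$ is present from time $s_i$ on. It leaves for good at the first
$t>s_i$ at which a clock $(i,j)$ rings with $j$ present just before $t$. The
case $j=i$ is included.
\end{quote}
Up to any time $T$ this involves finitely many entities and rings, which are
processed in chronological order. Let $A^r_i(t)$ be the right-continuous
indicator that $i$ is present, and put $\gamma^r_t=\sum_iA_i^r(t)\delta_{x_i}$.

A clock is not consulted until both its entities have arrived, and Poisson
processes have no memory. Hence, given the history up to time $t$, arrivals occur
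at rate $b(x)\mathbf 1_{\{|x|\le r\}}dx$. A present entity $i$ leaves at the total
rate of the clocks $(i,j)$ with $j$ present, which is $D(x_i,\gamma_t^r)$. Thus
$\gamma^r$ is a non-explosive Markov jump process on $\Gf$. Its generator $L_r$
is \eqref{L} with $b$ replaced by $b\mathbf 1_{\{|x|\le r\}}$.

\subsection{The convergence}

\begin{lemma}\label{stlm}
Almost surely, for every $i$ and $T$, the restriction of $A_i^r$ to $[0,T]$ is
the same for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Fix $T\in\N$. A \emph{chain} of length $n\ge0$ from $i_0$ consists of distinct
$i_0,\dots,i_n\in I_T$ and times $T\ge t_1>\dots>t_n>0$ such that clock
$(i_{l-1},i_l)$ rings at $t_l$. The $n$ clocks involved are different, and hence
conditionally independent. By \eqref{corr}, the expected number of chains of
length $n$ with $x_{i_0}$ in a compact $\Lambda$ is
\[
\frac{T^n}{n!}\,\E\sum_{i_0,\dots,i_n\in I_T\ {\rm distinct}}
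\mathbf 1_\Lambda(x_{i_0})\prod_{l=1}^na(x_{i_{l-1}}-x_{i_l})
\le\varkappa_T|\Lambda|\,\frac{(\varkappa_T\langle a\rangle T)^n}{n!}.
\]
This is summable in $n$. So, almost surely, only finitely many chains start from
each entity.

Given $i\in I_T$, take $r$ so large that all chains from $i$ stay in the ball
$\{|x|\le r\}$, and let $r'>r$. For an entity $j$ in this ball, let $\tau_j$ be
the first time at which $A_j^r$ and $A_j^{r'}$ differ. Suppose that
$\tau_i\le T$. Then $i$ leaves at time $\tau_i$ in exactly one of the two models.
So a clock $(i,i_1)$ rings at $\tau_i$, where $i_1\in I_T$ is present just before
$\tau_i$ in one model but not in the other. In particular $i_1\ne i$, and we have
a chain of length one. Hence $i_1$ lies in the ball, and $\tau_{i_1}<\tau_i$.

Repeating the argument, we find $i_2,i_3,\dots$ with
$\tau_i>\tau_{i_1}>\tau_{i_2}>\cdots$. Each new entity differs from the previous
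ones, because the models disagree on it earlier. It therefore extends the chain
and lies in the ball. This produces infinitely many chains from $i$, a
contradiction.
\end{proof}

Put $A_i=\lim_rA^r_i$ and $\gamma_t=\sum_iA_i(t)\delta_{x_i}$. Each $A_i$ is
cadlag, and
\begin{equation}\label{dom}
\gamma_t^r\le\xi_T,\qquad\gamma_t\le\xi_T\qquad(t\le T).
\end{equation}
Since $\xi_T(\psi)<\infty$, dominated convergence in \eqref{rho} shows that,
almost surely, the path $t\mapsto\gamma_t$ is cadlag in $\Gamma_*$ and
$\rho(\gamma^r_t,\gamma_t)\to0$ for all $t$.

\begin{lemma}\label{mglm}
For every $F\in\Fm$, the process $M_t=F(\gamma_t)-\int_0^tLF(\gamma_u)\,du$ is a
martingale with respect to $(\mathfrak F_{0,t})_{t\ge0}$.
\end{lemma}

\begin{proof}
Let $F=KG$ and fix $T$. The variable $Y=KG^\sharp(\xi_T)$ is integrable by
\eqref{dual}. Lemma \ref{Klm} applies to $L_r$ as well, and decreasing $b$ only
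decreases $G^\sharp$. So \eqref{LK} and \eqref{dom} give
\begin{equation}\label{Y}
(|F|+|L_r|F)(\gamma^r_t)\le Y,\qquad(|F|+|L|F)(\gamma_t)\le Y\qquad(t\le T).
\end{equation}
By the first bound, the jumps of $F(\gamma^r_t)$ on $[0,T]$ have an integrable
absolute sum. Compensating them (Dynkin's formula), we see that
$M^r_t=F(\gamma^r_t)-\int_0^tL_rF(\gamma^r_u)\,du$ is a martingale for the
filtration of $\gamma^r$.

With $\eta_S=\sum_{i\in S}\delta_{x_i}$, we have for $t\le T$
\[
L_rF(\gamma^r_t)=\sum_{S\subset I_T\ {\rm finite}}
\widehat L_rG(\eta_S)\prod_{i\in S}A_i^r(t).
\]
The terms are bounded by the numbers $G^\sharp(\eta_S)$, whose sum is $Y$. Each
term converges to $\widehat LG(\eta_S)\prod_{i\in S}A_i(t)$. Thus
$L_rF(\gamma_t^r)\to LF(\gamma_t)$. The same expansion with $G$ in place of
$\widehat L_rG$ shows that $F(\gamma^r_t)\to F(\gamma_t)$ and that
$t\mapsto F(\gamma_t)$ is right-continuous. By \eqref{Y}, we may let $r\to\infty$
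in
\[
\E\Big[(M^r_{t_2}-M^r_{t_1})\prod_{l=1}^nH_l(\gamma^r_{u_l})\Big]=0,\qquad
u_l\le t_1<t_2\le T,\quad H_l\in C_{\rm b}(\Gamma_*).
\]
Hence $M$ is a martingale for the natural filtration of $(\gamma_t)$. Being
right-continuous, it is also one for $(\mathfrak F_{0,t})$.
\end{proof}

We shall also need the dependence on the initial state. Number the entities
measurably, and realize the clocks as linear time changes of an independent array
of unit-rate Poisson processes. On the event that the conclusion of Lemma
\ref{stlm} fails or some $\xi_T$ is not in $\Gamma_*$, set
$\gamma_t\equiv\gamma_0$. Then $\gamma_t$ is a fixed measurable function of
$\gamma_0\in\Gamma_*$ and of a noise independent of $\gamma_0$. Integrating out
the noise, we get probability kernels $p_t$ on $\Gamma_*$ such that, for every
$\mu_0\in\Pe$, the law of $\gamma_t$ is
\begin{equation}\label{p}
\mu_t=\int p_t(\gamma,\cdot)\,\mu_0(d\gamma).
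\end{equation}

\subsection{The proof of Theorem \ref{1tm}}

Let $\mu_t$ be the law of $\gamma_t$. By \eqref{dom}, it is sub-Poissonian of type
at most $\varkappa_t$. Take expectations in Lemma \ref{mglm}, using \eqref{Y} and
Fubini's theorem. This shows that $(\mu_t)$ solves the Fokker-Planck equation for
$(L,\Fm,\mu_0)$. Together with Lemmas \ref{domlm} and \ref{unlm}, it proves
existence, uniqueness and (c).

If entity $i$ is present at time $t$, then clock $(i,i)$ has not rung in
$(s_i,t]$. Given the positions and arrival times, these necessary conditions are
independent and have probabilities $q_{t-s_i}(x_i)$. Hence
\[
\mu_t(F^\theta)\le\E\prod_{i\in I_t}\big(1+q_{t-s_i}(x_i)\theta(x_i)\big)
=\mu_0(F^{q_t\theta})\,e^{\langle\varrho_t\theta\rangle},
\]
which is (a) by \eqref{gen}.

Choose $\delta,a_*>0$ such that $a(x)\ge a_*$ for $|x|\le\delta$. Let $\Delta$ be
a closed cube of diameter $\delta$, and let $F=2^{N_\Delta}$. This is the
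$K$-image of the indicator of $\{\eta:\eta(X\setminus\Delta)=0\}$, so $F\in\Fm$.
By \eqref{L},
\[
LF+F\le2^{N_\Delta}\Big(1+\|b\||\Delta|-\frac{a_*}2N_\Delta(N_\Delta-1)\Big)
\le c_0
\]
for some constant $c_0$, since the bracket is negative for large $N_\Delta$. By
(c), the function $y(t)=\mu_t(F)$ is absolutely continuous and $y'\le c_0-y$ a.e.
So $y(t)\le\max\{y(0),c_0\}$, and all moments of $N_\Delta$ are bounded in time.
Covering $\Lambda$ by finitely many such cubes gives (b). \qed

\section{The Markov Process}

\begin{proof}[Proof of Theorem \ref{2tm}]
Run the construction of Section 5 with $\mu_0=\mu$, and let $P_{s,\mu}$ be the
law of $(\gamma_{t-s})_{t\ge s}$ on $\mathfrak D_s$. Condition (a) of Definition
\ref{MPdf} is clear, (b) and (c) follow from \eqref{dom}, and (d) follows from
Lemmas \ref{domlm} and \ref{mglm}.

Now let $P$ be any probability measure on $\mathfrak D_s$ that satisfies
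(a)--(d). By (b), (c) and \eqref{dual}, the expectation $P(|LF(\gamma_u)|)$ is
locally bounded in $u$ for each $F\in\Ft$. By right-continuity, \eqref{MP} also
holds for $t_1=s$. Fix $t\ge s$ and a bounded $\mathfrak F_{s,t}$-measurable
$\mathsf J\ge0$ with $P(\mathsf J)=1$, and define probability measures by
\[
\nu_u(H)=P\big(\mathsf J\,H(\gamma_{t+u})\big),\qquad u\ge0 .
\]
The measure $\nu_0$ is bounded by a multiple of the law of $\gamma_t$, so
$\nu_0\in\Pe$. By \eqref{MP} and Fubini's theorem, $(\nu_u)$ solves the
Fokker-Planck equation for $(L,\Ft,\nu_0)$. So does the family \eqref{p} started
from $\nu_0$. By Lemma \ref{unlm} they coincide. Thus
$P(\mathsf JH(\gamma_{t+u}))=P(\mathsf J\,(p_uH)(\gamma_t))$ for all bounded
Borel $H$. As $\mathsf J$ is arbitrary,
\[
P\big(H(\gamma_{t+u})\,\big|\,\mathfrak F_{s,t}\big)
=\int H(\gamma')\,p_u(\gamma_t,d\gamma')\qquad P\text{-a.s.}
\]
This is the Markov property. The kernels $p_u$ do not depend on $P$. Together
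with $\mu$, they therefore determine all finite-dimensional marginals of $P$, and
so $P=P_{s,\mu}$.
\end{proof}

\section*{Appendix}

Property \eqref{det} entered only in Lemma \ref{aplm} for $\mathcal D=\Ft$. To
obtain Theorem \ref{2tm} without it, it suffices to show that every $P$
satisfying (a)--(d) also satisfies \eqref{MP} for $F\in\F$. The argument of
Section 6 then applies with $\F$ in place of $\Ft$.

We use the following special case of \cite[Theorems II.2.34 and II.2.42]{JS}. Let
$Z$ be an adapted cadlag process in $\R^n$. Let $\nu_u(dz)$ be a predictable
kernel on $\R^n\setminus\{0\}$ such that $\int|z|\nu_u(dz)$ is a.s. locally
integrable in $u$. Suppose that
\[
f(Z_t)-\int_s^t\!\!\int[f(Z_{u-}+z)-f(Z_{u-})]\,\nu_u(dz)\,du
\]
is a martingale for every bounded $f\in C^2(\R^n)$. Then $\nu_u(dz)du$ is the
compensator of the jump measure of $Z$, and $Z_t-Z_s$ is the absolutely
convergent sum of the jumps of $Z$ in $(s,t]$.

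Write \eqref{L} as
$LF(\gamma)=\int[F(\gamma')-F(\gamma)]\,\Omega(\gamma,d\gamma')$, and put
$W(\gamma)=\langle b\psi\rangle+\sum_{x\in\gamma}\psi(x)D(x,\gamma)$. By (b), (c)
and \eqref{corr}, $P(W(\gamma_u))$ is locally bounded in $u$. Enumerate
$\mathcal V$ and let $Z^n=(\widetilde F_{v_1},\dots,\widetilde F_{v_n})$. Identity
\eqref{MP} holds for $F=f\circ Z^n$ when $f$ is a polynomial. It extends to all
$f\in C^2(\R^n)$ by $C^1$-approximation on $[0,1]^n$, because
$|L(f\circ Z^n)|\le c_nW\sup_{[0,1]^n}|\nabla f|$. So the quoted result applies to
$Z^n(\gamma_t)$. Here $\nu_u$ is the image of $\Omega(\gamma_{u-},\cdot)$ under
$Z^n-Z^n(\gamma_{u-})$, with the origin removed.

Let $\mathfrak P$ be the predictable $\sigma$-field. We claim that
\begin{equation}\label{comp}\tag{A.1}
P\Big(\sum_{u>s:\ \gamma_u\ne\gamma_{u-}}H_u(\gamma_u)\Big)
=P\Big(\int_s^\infty\!\!\int H_u(\gamma')\,\Omega(\gamma_{u-},d\gamma')\,du\Big)
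\end{equation}
for all $\mathfrak P\otimes\mathcal B(\Gamma_*)$-measurable $H\ge0$. Both sides
are measures in $H$. Since $\Ft$ separates points, they are carried by the union
of the increasing sets
\[
\{u\le s+n,\ |Z^n(\gamma')-Z^n(\gamma_{u-})|>1/n\},\qquad n\in\N .
\]
On the $n$-th set they are finite and agree on $\mathfrak P\otimes\sigma(Z^l)$ for
every $l\ge n$, by the preceding paragraph. These $\sigma$-fields increase and
generate $\mathfrak P\otimes\mathcal B(\Gamma_*)$, which proves \eqref{comp}.

By \eqref{comp}, almost surely every jump of the path adds or removes one point.
Let $\zeta_t^+$ and $\zeta_t^-$ be the configurations of the points added and
removed in $(s,t]$. They belong to $\Gamma_*$, since
$P((\zeta^+_t+\zeta_t^-)(\psi))=\int_s^tP(W(\gamma_u))du$. For $v\in\mathcal V$,
the process $\widetilde F_v(\gamma_t)$ changes only by its jumps and is locally
bounded away from zero. So $\gamma_t(v\psi)=-\log\widetilde F_v(\gamma_t)$ also
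changes only by its jumps, that is,
\[
(\gamma_t+\zeta^-_t)(v\psi)=(\gamma_s+\zeta_t^+)(v\psi).
\]
As $\Ft$ separates points, $\gamma_t+\zeta_t^-=\gamma_s+\zeta^+_t$. Consequently,
for $F\in\F$, the difference $F(\gamma_{t_2})-F(\gamma_{t_1})$ is the sum of
finitely many jumps. Apply \eqref{comp} to the positive and negative parts of
\[
H_u(\gamma')=\mathsf J\,\mathbf 1_{(t_1,t_2]}(u)\,[F(\gamma')-F(\gamma_{u-})].
\]
Both are integrable, because $|\nabla_xF|\le{\rm const}\cdot\psi(x)$. This gives
\eqref{MP} for $F\in\F$. \qed

\end{document}
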